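# Path blocking Monte Carlo: A sign-free, polynomial-time approach to degenerate two-dimensional fermions with unscreened Coulomb interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

Permutation blocking path integral Monte Carlo (PB-PIMC) weakens the sign problem for electrons in quantum dots, but its average sign still decays exponentially with the particle number $N$. Here we take the blocking further and merge all paths that share one time slice into a single positive weight. We consider spin-polarized fermions on an $L\times L$ grid with unscreened $1/r$ repulsion. At any temperature, and for couplings up to order $1/\ln L$, we prove that these weights can be evaluated in polynomial time and form a log-concave distribution. A simple Markov chain therefore equilibrates in $O(N\ln N)$ updates, with average sign one and no factorization error. The free energy and the total energy follow at polynomial cost. Earlier polynomial-time guarantees require a coupling of order $1/L$ for this interaction. The result covers the discretized parabolic quantum dot at every fixed coupling parameter $\lambda$ and every fixed degeneracy $T/T_F$, once $N$ is large enough. All results are analytical.

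## 1. Introduction

Exact simulations of degenerate electrons at finite temperature are needed for quantum dots, electron layers and warm dense matter. Their main obstacle is the fermion sign problem [1]. In path integral Monte Carlo (PIMC), the average sign decreases exponentially with $N$ [2], and the decay is fastest at high density. A recent study of the two-dimensional electron gas at the Fermi temperature found $N=34$ feasible only for $r_s\gtrsim4$ [3].

Dornheim, Groth, Filinov and Bonitz [4] introduced PB-PIMC, which combines a fourth-order factorization with determinants between all time slices. They simulated 20 electrons in a quantum dot, including couplings accessible to neither standard PIMC nor configuration PIMC [5]. They also identified two limitations. The benefit of the determinants disappears as the time step goes to zero, and the sign remains exponentially small in $N$.

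Other path integral methods reach larger systems by fixing the nodes [6], by extrapolating in the quantum statistics [7], or by simulating a sign-free substitute [8]. They carry no bound on the resulting error. Chin has used a few determinant propagators to estimate ground state energies of dots with up to 110 electrons [9]. For harmonic rather than Coulomb forces, the problem can be solved in polynomial time [10].

Rigorous guarantees have appeared only recently. Rossi *et al.* [11] argued that a convergent diagrammatic series leads to polynomial cost. Chen *et al.* [12] proved a polynomial bound for lattice fermions at any fixed temperature, provided that the *sum* of all interaction strengths involving one site is small. This is the closest earlier result. Han, Zhao and Liu [13] obtained a sampler for weak finite-range interactions and left long-range interactions open. Rayudu *et al.* [14] treated attractive models with Kramers symmetry, which have no sign problem. A quantum algorithm for Coulomb gases is also known, with a running time that depends on the spectral gap of a Gibbs sampler [15].

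The Coulomb interaction is not summable. On an $L\times L$ grid, the condition of [12] restricts its strength to order $1/L$, which means that the sample must be smaller than a screening length.

In the present work, we raise this threshold from $1/L$ to $1/\ln L$. At a given weak coupling, the admissible system size thus grows exponentially, rather than linearly, with the inverse coupling. Two observations make this possible. First, once the electrons are pinned on one time slice, their motion on the remaining slices depends only on the Coulomb *force*, which is summable up to a logarithm. Second, the non-summable potential acts only on the pinned positions, where its positive definiteness favours fast equilibration. To our knowledge, this gives the first polynomial-time guarantee for degenerate electrons with unscreened repulsion in systems much larger than the screening length.

Several ingredients come from earlier work. Summing over intermediate slices is the idea of multilevel blocking [16]. For classical systems, positive definite repulsion is known to favour fast relaxation [17–19]. We use the theory of log-concave polynomials [20, 21], which was applied to sign-free fermion models in [14]. Lemma 3 adapts the contraction argument used to prove uniqueness of equilibrium states at high temperature [22].

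Section 2 derives the properties of the blocked weights, and section 3 describes the algorithm. Section 4 states the main theorem and applies it to the electron gas and the quantum dot. The limits of the result are discussed in section 5.

## 2. Theory

### 2.1 Model

We consider $N$ spin-polarized fermions in the canonical ensemble on the grid $\{1,\dots,L\}^2$, which has $M=L^2$ sites. Absorbing the inverse temperature, we write

$$
\beta\hat H=\hat T+\hat V,\qquad \hat T=\sum_{x,y}h_{xy}a_x^\dagger a_y,\qquad \hat V=\sum_xu_xn_x+\sum_{x<y}J_{xy}n_xn_y. \tag{1}
$$

The matrix $h$ is Hermitian and connects only nearest neighbours. It may be complex, so a magnetic field is allowed. The potential $u$ is real, and $J$ is real and symmetric. Define

$$
\tau=\max\Big\{1,\ \max_x\sum_y|h_{xy}|\,e^{|u_x-u_y|/2}\Big\},\qquad \kappa=e^\tau. \tag{2}
$$

We do not assume that $\tau$ is small. The interaction is required to satisfy three conditions.

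**(A)** $J$ is positive semidefinite. Its diagonal does not enter Eq. (1) and can be chosen for this purpose.

**(B)** There are a number $\gamma>0$ and a symmetric matrix $d$ with nonnegative entries such that $|J_{xw}-J_{yw}|\le d_{xw}$ for all neighbours $x,y$ and all $w\ne x,y$. Moreover, for every $x$,

$$
\sum_wd_{xw}\le\gamma,\qquad \sum_wJ_{xw}^2\le\gamma^2.
$$

**(C)** $\gamma\le10^{-15}\kappa^{-38}$.

No separate bound on $\sum_w|J_{xw}|$ is imposed.

For the Coulomb interaction, $J_{xy}=\Gamma/|x-y|$, we choose $J_{xx}=2\Gamma$. Then $J$ is the electrostatic energy matrix of uniformly charged spherical shells of radius $1/2$ centred on the sites. It is therefore positive semidefinite, as in Onsager's argument [23].

For neighbours $x,y$ and $w\ne x,y$ we have $|y-w|\ge|x-w|/2$. Thus we can take $d_{xw}=2\Gamma/|x-w|^2$ and $d_{xx}=0$. At most $8k$ sites have maximum-norm distance $k$ from $x$, so (B) holds with

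$$
\gamma=16\,\Gamma\,(1+\ln L). \tag{3}
$$

### 2.2 Idea of path blocking

Let $|X\rangle$ be the state whose set of occupied sites is $X$. The partition function is

$$
Z=\sum_{|X|=N}W(X),\qquad W(X)=\langle X|e^{-\beta\hat H}|X\rangle>0. \tag{4}
$$

In the language of PB-PIMC, $W(X)$ is the sum of all configuration weights with $X$ on the first slice, in the limit of zero time step. Its positivity is automatic. The task is to evaluate $W$ and to sample from it.

To separate off the potential energy, define

$$
\hat G(s)=e^{s\hat V}e^{-(s+1/2)(\hat T+\hat V)}e^{\hat V/2},\qquad -\tfrac12\le s\le\tfrac12,
$$

and put $\hat G=\hat G(1/2)$. Then

$$
W(X)=e^{-V(X)}\langle X|\hat G|X\rangle. \tag{5}
$$

We have $\hat G(-1/2)=1$ and $\hat G'(s)=-\hat T(s)\hat G(s)$, where

$$
\hat T(s)=e^{s\hat V}\hat Te^{-s\hat V}=\sum_{x,y}h_{xy}(s)\,a_x^\dagger a_y\prod_{w\ne x,y}\big(1+f_{xyw}(s)\,n_w\big), \tag{6}
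$$

$$
h_{xy}(s)=h_{xy}e^{s(u_x-u_y)},\qquad f_{xyw}(s)=e^{s(J_{xw}-J_{yw})}-1.
$$

The interaction enters $\hat G$ only through the differences controlled by (B).

The following constants are used throughout:

$$
b=3\kappa^4,\quad \rho=8b,\quad m_0=2\rho,\quad m_1=e\kappa m_0,\quad z_0=\frac1{16b\kappa^2},\quad \gamma_1=2\cdot10^{-9}\kappa^{-21}. \tag{7}
$$

Since $m_1=48e\kappa^5$ and $\tau\le\kappa/e$, they satisfy $4\tau\gamma_1m_1^4\le1$.

### 2.3 Propagation of a single fermion operator

Write $\alpha(O)=\hat G^{-1}O\hat G$, and let $\alpha_0$ denote this map for $J=0$. In that case $\hat G$ is the second quantization of the positive definite matrix

$$
K=e^{u/2}e^{-(h+u)}e^{u/2},
$$

where $u$ is regarded as a diagonal matrix. Hence

$$
\alpha_0(a_x)=\sum_yK_{xy}a_y,\qquad \alpha_0(a_x^\dagger)=\sum_y(K^{-1})_{yx}a_y^\dagger. \tag{8}
$$

The matrix $K$ is the time-ordered exponential of $-h(s)$, and the absolute row and column sums of $h(s)$ are at most $\tau$. The Dyson series therefore gives

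$$
\kappa^{-1}\le K\le\kappa,\qquad \sum_y|(K^{\pm1})_{xy}|\le\kappa,\qquad \sum_y|(K^{\pm1})_{xy}|\,e^{|x-y|}\le e^{e\tau}. \tag{9}
$$

**Lemma 1.** *If $A$ is a principal submatrix of $K$ or of $(K^{-1})^{\mathsf T}$, then $\sum_y|(A^{-1})_{xy}|\le b$ for every $x$.*

The proof is in Appendix A.

We call each operator $a_x$ or $a_x^\dagger$ a *letter*, and a formal product $p$ of $|p|$ letters a *word*. The next lemma shows that $\alpha$ is close to $\alpha_0$ on letters and that the difference can be sampled. It allows a complex coupling, which we need for Cauchy estimates.

**Lemma 2.** *Replace $J$ by $\zeta J$, where $\zeta\in\mathbb C$ and $|\zeta|\gamma\le\gamma_1$. For each letter $\ell$ there are a random word $p$, a random number $\sigma$ with $|\sigma|\le1$, and an event $\mathcal E$ of probability at most $m_1^{-2}$, such that*

$$
\alpha(\ell)=m_1\,\mathbb E\big[\sigma m_0^{-|p|}p\big],\qquad R_\ell:=\alpha(\ell)-\alpha_0(\ell)=m_1\,\mathbb E\big[1_{\mathcal E}\,\sigma m_0^{-|p|}p\big]. \tag{10}
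$$

*One sample costs $O(\kappa^3M^2)$ operations on average.*

The construction and proof are in Appendix B.

### 2.4 Adding particles to a pinned configuration

Fix an arbitrary configuration $X$. Put $c_x=a_x$ for $x\notin X$ and $c_x=a_x^\dagger$ for $x\in X$, so that every $c_x$ annihilates $|X\rangle$. Introduce complex variables $z_x$, with $z_x=0$ for $x\in X$, and define

$$
\hat P=\prod_x\big(1-c_x^\dagger c_x+z_xc_x^\dagger c_x\big),\qquad \omega(O)=\operatorname{Tr}\big[\hat P\hat GO\big].
$$

The trace runs over Fock space. The polynomial

$$
\Xi(z)=\omega(1)=\sum_{I\cap X=\emptyset}\langle X\cup I|\hat G|X\cup I\rangle\prod_{x\in I}z_x \tag{11}
$$

generates all insertions of particles into $X$.

**Lemma 3.** *Let $|z_x|\le z_0$ for all $x$, and let $|\zeta|\gamma\le\gamma_1$. Then $\Xi\ne0$. Every normal-ordered monomial $O$ of degree $n$ in $c^\dagger,c$ obeys*

$$
|\omega(O)|\le\rho^n|\Xi|. \tag{12}
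$$

*Furthermore, $|\partial_{z_x}\ln\Xi|\le3\kappa\rho^2$ for $x\notin X$.*

*Proof.* Let $\|\omega\|$ be the maximum of $|\omega(O)|\rho^{-\deg O}$ over all normal-ordered monomials. It is positive, because these monomials span all operators, $\hat P\ne0$, and $\hat G$ is invertible.

A letter times a normal-ordered monomial of degree $n$ is a signed sum of at most two such monomials, of degrees $n+1$ and $n-1$. Since $\rho+\rho^{-1}\le m_0$, we obtain $|\omega(pO)|\le m_0^{|p|}\rho^n\|\omega\|$ for any word $p$. Eqs. (8)–(10) then imply

$$
|\omega(R_\ell O)|\le\rho^n\|\omega\|,\qquad |\omega(\alpha(\ell)O)|\le(\kappa m_0+1)\rho^n\|\omega\|\le3\kappa\rho^{n+1}\|\omega\|. \tag{13}
$$

Next, $c_x\hat P=z_x\hat Pc_x$ and $\hat Pc_x^\dagger=z_xc_x^\dagger\hat P$. Cyclicity of the trace gives

$$
\omega(Oc_x)=z_x\,\omega(\alpha(c_x)O),\qquad \omega(\alpha(c_x^\dagger)O)=z_x\,\omega(Oc_x^\dagger). \tag{14}
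$$

Now let $O$ have degree $n\ge1$. If it contains an annihilator, write $O=O'c_x$. Eqs. (13) and (14) give

$$
|\omega(O'c_x)|\le3\kappa z_0\rho^n\|\omega\|\le\tfrac12\rho^n\|\omega\|. \tag{15}
$$

Otherwise $O=c_x^\dagger O'$, where $O'$ contains only creators. By Eq. (8),

$$
\alpha_0(c^\dagger)=Ac^\dagger+Bc,\qquad A=K_X\oplus\big((K^{-1})^{\mathsf T}\big)_{X^c}.
$$

Here subscripts denote principal submatrices, and the absolute row sums of $B$ are at most $\kappa$. Solving for $c^\dagger$ yields

$$
c_x^\dagger=\sum_y(A^{-1})_{xy}\Big[\alpha(c_y^\dagger)-\sum_wB_{yw}c_w-R_{c_y^\dagger}\Big]. \tag{16}
$$

We insert this into $\omega(c_x^\dagger O')$. The first term is bounded by Eq. (14), and the last by Eq. (13). In the middle term, $c_wO'$ equals $\pm O'c_w$ plus at most one signed monomial of degree $n-2$, so Eq. (15) applies. With Lemma 1 we find

$$
\frac{|\omega(O)|}{\rho^n\|\omega\|}\le b\Big[z_0+\kappa\big(3\kappa z_0+\rho^{-2}\big)+\rho^{-1}\Big]\le\frac14+\frac1{64}+\frac18<\frac12.
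$$

The maximum defining $\|\omega\|$ must therefore be attained at $O=1$. This proves $|\Xi|=\|\omega\|>0$ and Eq. (12).

Finally, $\partial_{z_x}\hat P=c_x^\dagger\hat Pc_x$, so $\partial_{z_x}\Xi=\omega(\alpha(c_x)c_x^\dagger)$. The last claim follows from Eq. (13) with $n=1$. ∎

For $x,y\notin X$, and at the physical coupling $\zeta=1$, define the real numbers

$$
r_x=\partial_{z_x}\ln\Xi\big|_{z=0},\qquad Y_{xy}=-\partial_{z_x}\partial_{z_y}\ln\Xi\big|_{z=0},\qquad \phi_x=u_x+\sum_{w\in X}J_{xw}.
$$

Eqs. (5) and (11) give, for $x\ne y$,

$$
\frac{W(X\cup\{x\})}{W(X)}=e^{-\phi_x}r_x,\qquad \frac{W(X\cup\{x,y\})}{W(X)}=e^{-\phi_x-\phi_y-J_{xy}}\,(r_xr_y-Y_{xy}). \tag{17}
$$

Since $\Xi$ is affine in each variable, $Y_{xx}=r_x^2$.

For $\zeta=0$, the matrix elements in Eq. (11) are $\det K_{X\cup I}=\det K_X\det Q_I$. Here

$$
Q=\big((K^{-1})_{X^c}\big)^{-1}
$$

is the Schur complement, and $\kappa^{-1}\le Q\le\kappa$. The ideal values of $r_x$ and $Y_{xy}$ are thus $Q_{xx}$ and $|Q_{xy}|^2$.

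**Lemma 4.** *Under (B) and (C), every $X$ and every $x\notin X$ satisfy*

$$
\frac1{2\kappa}\le r_x\le2\kappa,\qquad \sum_{y\notin X}\big|Y_{xy}-|Q_{xy}|^2\big|\le\frac1{10\kappa^2}. \tag{18}
$$

*Proof.* Choose numbers $s_y$ of modulus one and put

$$
F(\zeta)=\sum_{y\notin X}s_y\,\partial_{z_y}\partial_{z_x}\ln\Xi\big|_{z=0}.
$$

By Lemma 3, $F$ is analytic for $|\zeta|\le\gamma_1/\gamma$. Cauchy's estimate along the line $z=ts$ bounds it by $3\kappa\rho^2/z_0=82944\,\kappa^{15}$. The Schwarz lemma and (C) give

$$
|F(1)-F(0)|\le2\cdot82944\,\kappa^{15}\,\frac{\gamma}{\gamma_1}<\frac1{10\kappa^2}.
$$

Optimizing the $s_y$ proves the second bound. The Schwarz lemma applied directly to $\partial_{z_x}\ln\Xi$ gives $|r_x-Q_{xx}|\le1/(10\kappa^2)$, which proves the first. ∎

### 2.5 Log-concavity of the weights

We use the following result of Brändén and Huh [20]. Consider a homogeneous polynomial of degree $N\ge2$ with nonnegative coefficients, whose monomials correspond to the bases of a matroid. The family of all $N$-element sets is an example. Suppose that the Hessian of each derivative of order $N-2$ has at most one positive eigenvalue. Then the polynomial and its nonzero derivatives are log-concave on the positive orthant.

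**Proposition 5.** *Under (A)–(C), the polynomial $\sum_{|X|=N}W(X)\prod_{x\in X}z_x$ and its nonzero derivatives are log-concave on the positive orthant.*

*Proof.* The case $N=1$ is immediate. For $N\ge2$, fix $X$ with $|X|=N-2$. The corresponding Hessian has zero diagonal and off-diagonal entries $W(X\cup\{x,y\})$ for $x,y\notin X$. By Eq. (17) and $Y_{xx}=r_x^2$, a positive diagonal congruence transforms it into

$$
e^{-J_{xy}}(r_xr_y-Y_{xy})=r_xr_y-\big[r_xJ_{xy}r_y+Y_{xy}-E_{xy}\big], \tag{19}
$$

where

$$
E_{xy}=r_xr_y\big(e^{-J_{xy}}-1+J_{xy}\big)+\big(1-e^{-J_{xy}}\big)Y_{xy}.
$$

We show that the matrix in square brackets is positive definite.

1. The matrix $r_xJ_{xy}r_y$ is positive semidefinite by (A). Its norm plays no role.
2. The matrix $|Q_{xy}|^2$ is a principal submatrix of $Q\otimes\bar Q\ge\kappa^{-2}$. Eq. (18) therefore gives $Y\ge0.9\,\kappa^{-2}$.
3. By (B), $|J_{xy}|\le\gamma<1$. Also $\sum_y|Y_{xy}|\le\kappa^2+1$. The absolute row sums of the symmetric matrix $E$ are thus at most $4\kappa^2\gamma^2+2\gamma(\kappa^2+1)<0.1\,\kappa^{-2}$.

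Hence the matrix (19) is a rank-one matrix minus a positive definite one. It has at most one positive eigenvalue. ∎

Physically, the exchange hole supplies the margin $\kappa^{-2}$. The long-range part of the repulsion enters with the same sign and can only increase it.

### 2.6 Energy estimator

Let $\pi(X)=W(X)/Z$. The density, the pair distribution and the potential energy are ordinary averages over $\pi$. For the total energy, the identity $e^{-\beta\hat H}=e^{-\hat V/2}\hat Ge^{-\hat V/2}$ gives

$$
\beta E=\sum_X\pi(X)\left[V(X)+\frac{\langle X|\hat G\,\hat T(-1/2)|X\rangle}{\langle X|\hat G|X\rangle}\right]. \tag{20}
$$

By Eq. (6), $\hat T(-1/2)|X\rangle$ is a combination of states $c_x^\dagger c_y^\dagger|X\rangle$ with total absolute coefficient at most $2\tau M$. Eq. (12) then bounds the kinetic term by $2\tau M\rho^2$ in every configuration. No division by an average sign occurs.

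## 3. Monte Carlo algorithm

### 3.1 Sampling scheme

We use a single update, known as the down-up walk.

1. Remove a uniformly chosen particle, leaving a configuration $X$ of $N-1$ particles.
2. Insert a particle at $x\notin X$ with probability proportional to $e^{-\phi_x}r_x$.

By Eq. (17), this update satisfies detailed balance with respect to $\pi$.

Anari *et al.* [21] proved that the down-up walk for any distribution on $N$-element sets with a log-concave generating polynomial reaches total variation distance $\delta$ in

$$
t=O\big(N\ln(N/\delta)\big) \tag{21}
$$

steps, from any starting point in the support. By Proposition 5, this holds for $\pi$. It also holds when prescribed sites are conditioned to be occupied, since conditioning differentiates the polynomial.

### 3.2 Evaluation of the weight ratios

It remains to compute $r_x$. For a set $I$ of sites, let $c_I^\dagger$ be the ordered product of the corresponding creators, and put

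$$
g(I)=\rho^{-|I|}\,\frac{\langle X|\hat Gc_I^\dagger|X\rangle}{\langle X|\hat G|X\rangle}.
$$

Then $g(\emptyset)=1$, and $|g(I)|\le1$ by Lemma 3.

Let $x$ be the first site of a nonempty set $I$. Since $\langle X|\hat G\alpha(c_y^\dagger)=\langle X|c_y^\dagger\hat G=0$, Eq. (16) gives

$$
g(I)=-\frac{\rho^{-|I|}}{\langle X|\hat G|X\rangle}\sum_y(A^{-1})_{xy}\Big\langle X\Big|\hat G\Big(\sum_wB_{yw}c_w+R_{c_y^\dagger}\Big)c^\dagger_{I\setminus\{x\}}\Big|X\Big\rangle. \tag{22}
$$

Any word maps $c^\dagger_{I\setminus\{x\}}|X\rangle$ either to zero or to a single state $\pm c_{I'}^\dagger|X\rangle$. Thus Eq. (22) is a linear system for $g$. We solve it by a random walk of Ulam–von Neumann type [24]. One step proceeds as follows.

1. Choose $y$ with probability $|(A^{-1})_{xy}|/b$, and toss a fair coin.
2. On heads, choose $w$ with probability $|B_{yw}|/\kappa$ and use the word $c_w$.
3. On tails, draw a word $p$ for the letter $c_y^\dagger$ from Lemma 2. Use it only if $\mathcal E$ occurs.
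4. Apply the word to obtain $I'$, and record a weight $\chi$.

We set $\chi=0$ and stop if no choice is made, if the word is discarded, or if the state vanishes. Otherwise $\chi$ is the product of the phases in Eq. (22) and the factor

$$
2b\kappa\,\rho^{|I'|-|I|}\quad\text{(heads)},\qquad 2b\,m_1\sigma\,m_0^{-|p|}\rho^{|I'|-|I|}\quad\text{(tails)}.
$$

By construction, $g(I)=\mathbb E[\chi\,g(I')]$.

On heads, $|I'|=|I|-2$, so $|\chi|\le1/4$. On tails, $|I'|\le|I|-1+|p|$, so $|\chi|\le m_1/4$. A nonzero weight on tails has probability at most $m_1^{-2}$. Consequently,

$$
\mathbb E|\chi|^2\le\tfrac1{16}. \tag{23}
$$

We run at most $k$ steps. If the walk reaches $\emptyset$, we return the product of its weights. Otherwise we return zero. By Eq. (23) and $|g|\le1$, this estimator has second moment at most one and bias at most $4^{-k}$.

Finally,

$$
r_x=\frac{\langle X|\hat G\,\alpha(c_x)\,c_x^\dagger|X\rangle}{\langle X|\hat G|X\rangle}.
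$$

We draw one word for $\alpha(c_x)$, apply it to $c_x^\dagger|X\rangle$, and start the walk from the resulting set. The initial weight has modulus at most $m_1\rho$.

Since $r_x\ge1/(2\kappa)$, the relative second moment is at most $(2\kappa m_1\rho)^2$, independently of $N$ and $L$. Thus the cancellations inside a block do not worsen with system size. Take $k=O(\ln(\kappa/\eta))$ and use the median of means of the real parts. This gives $r_x$ to relative error $\eta$, with failure probability $\eta'$, from

$$
O\big(\kappa^{20}\eta^{-2}\ln(1/\eta')\big) \tag{24}
$$

independent walks.

## 4. Results

### 4.1 Computational cost

We count arithmetic operations, evaluations of elementary functions and draws of uniform random numbers.

**Theorem.** *Let the Hamiltonian (1) satisfy (A)–(C). For every $1\le N\le L^2$ and $0<\delta<1/2$, each of the following tasks has expected cost polynomial in $L$, $e^\tau$, $1+\max_x|u_x|$ and $1/\delta$:*

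1. *sampling the particle positions of the canonical Gibbs state to total variation error $\delta$;*
2. *computing $\ln Z$ to absolute error $\delta$, with probability at least $3/4$;*
3. *computing $\beta E$ to absolute error $\delta$, with probability at least $3/4$.*

*For the Coulomb interaction $J_{xy}=\Gamma/|x-y|$, the hypotheses hold whenever*

$$
0<\Gamma\le\frac{10^{-15}\,e^{-38\tau}}{16\,(1+\ln L)}. \tag{25}
$$

The errors in parts 2 and 3 refer to the whole system, not to one particle.

*Proof.* For part 1, run the chain for $t$ steps, with $t$ chosen from Eq. (21) for error $\delta/2$. In each step, estimate all $r_x$ to relative error $\eta=\delta/(6t)$, with total failure probability at most $\eta$. If any estimate is nonpositive, insert at an arbitrary empty site.

Each implemented transition is then within $3\eta$ of the exact one in total variation. These errors add up to at most $\delta/2$. Computing $K$ and $A^{-1}$ takes polynomial time. By Eq. (24) and Lemma 2, one sample costs $O(N^3M^3\delta^{-2})$, up to logarithms and a fixed power of $\kappa$.

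For part 2, we use the standard reduction from counting to sampling [25]. Start with $X_0=\emptyset$. Given $X_j$, use the conditioned chain to estimate

$$
\pi(x\in X\mid X_j\subset X),\qquad x\notin X_j,
$$

each to absolute error $\delta/(10NM)$. At least one of these probabilities is $1/M$ or larger. Add the site with the largest estimate to obtain $X_{j+1}$.

The product of the $N$ selected estimates determines $\ln\pi(X_N)$ to error $\delta/2$. Since $W(\emptyset)=1$, the $N$ ratios $W(X_{j+1})/W(X_j)$ from Eqs. (17) and (24) determine $\ln W(X_N)$ to the same error. Then $Z=W(X_N)/\pi(X_N)$. Hoeffding's inequality and a union bound show that polynomially many samples suffice.

For part 3, average Eq. (20). Its integrand is polynomially bounded, and its kinetic term is a linear combination of values $g(I)$ with $|I|=2$. These are estimated in section 3.2.

Eq. (25) follows from Eq. (3) and (C). ∎

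### 4.2 Dependence on the coupling strength

Consider the electron gas with pair potential $\lambda/r$, discretized by the five-point Laplacian with grid spacing $\Delta$. Given a Fermi wave number $k_F$, put

$$
E_F=\frac{k_F^2}2,\qquad \Theta=\frac1{\beta E_F},\qquad \Delta=\frac1{qk_F}.
$$

Here $\Theta=T/T_F$ is the degeneracy parameter and $q\ge1$ sets the spatial resolution. Then

$$
h_{xy}=-\frac{\beta}{2\Delta^2}=-\frac{q^2}{\Theta},\qquad \Gamma=\frac{\beta\lambda}{\Delta}=\frac{2q}{\Theta}\,\frac{\lambda}{k_F}. \tag{26}
$$

For the homogeneous gas, $\lambda/k_F$ is proportional to $r_s$, and $L$ is proportional to $q\sqrt N$. A neutralizing background gives $u_x=-(N/M)\sum_wJ_{xw}$, up to a constant. By (B), neighbouring values of $u$ differ by at most $\gamma$. Thus $\tau$ is bounded in terms of $q$ and $\Theta$, and the theorem applies for

$$
r_s\le\frac{c(\Theta,q)}{\ln N}, \tag{27}
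$$

with $c(\Theta,q)>0$ for every $\Theta>0$. At the same fixed $\Theta$ and $q$, the summability condition of [12] requires $r_s=O(N^{-1/2})$.

For interactions that decay slightly faster, the logarithm disappears. The kernel

$$
J_{xy}=\Gamma\,(1+|x-y|^2)^{-\nu/2}
$$

is a positive mixture of Gaussians and hence satisfies (A). For $\nu>1$, both its gradient and its square are summable. The threshold is then independent of $L$, including the non-summable range $1<\nu\le2$.

### 4.3 Particle number dependence in the quantum dot

We now take the system studied in [4],

$$
\hat H=\sum_{i=1}^N\Big(-\frac12\nabla_i^2+\frac12\mathbf r_i^2\Big)+\sum_{i<j}\frac{\lambda}{|\mathbf r_i-\mathbf r_j|}. \tag{28}
$$

As scales we use the radius of the classical charge distribution and the Fermi energy at its central density,

$$
R_0=\Big(\frac{3\pi\lambda N}4\Big)^{1/3},\qquad E_F=\frac{3N}{R_0^2}.
$$

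They serve only to define $\Theta$ and the grid. We discretize as in section 4.2, in a box of half-width $R_0\ln N$.

**Corollary.** *For every $\lambda>0$ there is an $N_0(\lambda)$ with the following property. If $N\ge N_0(\lambda)$, $q\ge1$, $0<\Theta\le1$ and*

$$
\frac{q^2}{\Theta}\le\frac{\ln N}{1200}, \tag{29}
$$

*then all three tasks of the theorem can be solved for the discretized dot at cost polynomial in $N$ and $1/\delta$.*

*Proof.* At fixed $\lambda$ we have $R_0\propto N^{1/3}$, $E_F\propto N^{1/3}$ and $k_F\propto N^{1/6}$. For neighbouring sites,

$$
|u_x-u_y|\le\beta\Delta R_0\ln N=O(N^{-1/6}\ln^2N).
$$

For large $N$, Eqs. (2), (26) and (29) therefore give

$$
\tau\le\frac{5q^2}{\Theta}\le\frac{\ln N}{240},\qquad \Gamma=O(N^{-1/6}\ln N).
$$

Moreover, $L=O(N^{1/2}\ln^{3/2}N)$, and $\max|u_x|$ is polynomially bounded. It follows that

$$
\Gamma(1+\ln L)\,e^{38\tau}=O(N^{-1/120}\ln^2N)\longrightarrow0.
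$$

Thus Eq. (25) holds for all sufficiently large $N$. ∎

Every fixed combination of coupling parameter, degeneracy $\Theta\le1$ and resolution is covered. Eq. (29) also allows $\Theta\to0$ and $q\to\infty$ slowly as $N$ grows.

The interaction cannot be treated as a small perturbation of the ideal trap here. Its row sums are of order $\Gamma L$, which grows at least as $N^{1/3}$. The hypothesis of [12] therefore fails for every fixed $\lambda>0$.

## 5. Discussion

We have shown that all paths through one time slice can be blocked into a single weight at polynomial cost, even when the interaction is not summable. The weights are positive and log-concave. In the range (25), this removes both limitations identified for PB-PIMC in [4]: there is no time-step error, and the cost does not grow exponentially with $N$. Compared with the rigorous result [12] at fixed temperature, the admissible Coulomb coupling is larger by a factor of order $L/\ln L$.

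The result has three limits.

First, it concerns the grid Hamiltonian. The resolution can be chosen freely, but the admissible coupling decreases exponentially with $q^2/\Theta$. We have not proved a bound that is uniform in the continuum limit.

Second, the local coupling must be weak. Large dots satisfy this condition at any fixed $\lambda$ because they become dense. Wigner crystals are not covered. Neither is the limit of fixed $\beta$ in oscillator units, where $\Theta\propto N^{-1/3}$.

Third, the constants are very conservative, and $N_0$ is far beyond any practical particle number. The improvement over [4] is one of proved scaling. We make no performance claim for the benchmark $N=20$, $\beta=3$.

The identities (4), (17), (20) and (22) hold at every coupling, so the practical range of the method can be explored numerically. On the theoretical side, the logarithm in Eq. (25) comes mainly from bounding the electric field in the worst configuration. Replacing this by a bound for typical configurations is a possible route to a size-independent threshold and to three dimensions.

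## Appendix A. Proof of Lemma 1

We use a Neumann series, in the spirit of [26]. Put $D=1-A/\kappa$. By Eq. (9),

$$
0\le D\le1-\kappa^{-2},\qquad \sum_y|D_{xy}|\,e^{|x-y|}\le1+e^{(e-1)\tau}\le e^{2\tau}.
$$

The weighted row norm is submultiplicative. Sites with $|x-y|>3\tau k$ therefore contribute at most $e^{-3\tau k}e^{2\tau k}=\kappa^{-k}$ to $\sum_y|(D^k)_{xy}|$.

There are at most $(6\tau k+1)^2$ other sites. By the Cauchy–Schwarz inequality, they contribute at most $(6\tau k+1)(1-\kappa^{-2})^k$.

Summing $A^{-1}=\kappa^{-1}\sum_{k\ge0}D^k$ gives

$$
\sum_y|(A^{-1})_{xy}|\le\kappa^{-1}\big(6\tau\kappa^4+\kappa^2+2\big)\le3\kappa^4,
$$

where we used $\tau\le\kappa/e$ and $\kappa\ge e$. ∎

## Appendix B. Proof of Lemma 2

**Equation of motion.** The operators $\ell(s)=\hat G(s)^{-1}\ell\,\hat G(s)$ satisfy

$$
\ell'(s)=\hat G(s)^{-1}[\hat T(s),\ell]\,\hat G(s).
$$

Let $D_{xy}$ be the product in Eq. (6), and let $D_{xy}^w$ be that product without the factor for $w$. The anticommutation relations give

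$$
[\hat T(s),a_w]=-\sum_yh_{wy}(s)\,a_yD_{wy}-\sum_{x,y\ne w}h_{xy}(s)f_{xyw}(s)\,a_x^\dagger a_ya_wD_{xy}^w,
$$

$$
[\hat T(s),a_w^\dagger]=\sum_xh_{xw}(s)\,a_x^\dagger D_{xw}+\sum_{x,y\ne w}h_{xy}(s)f_{xyw}(s)\,a_x^\dagger a_ya_w^\dagger D_{xy}^w.
$$

Expand the products, using $n=a^\dagger a$ and without reordering any letters. This writes $[\hat T(s),\ell]=\sum_pF_{\ell p}(s)\,p$. Since conjugation preserves products,

$$
\ell(s)=\ell+\int_{-1/2}^s\mathrm ds'\sum_{p=\ell_1\cdots\ell_j}F_{\ell p}(s')\,\ell_1(s')\cdots\ell_j(s'). \tag{B1}
$$

The terms of length one are exactly those of the ideal system, and their absolute coefficients sum to at most $\tau$.

With $J$ replaced by $\zeta J$, we have $|f_{xyw}(s)|\le|\zeta|d_{xw}$. Condition (B) and the symmetry of $d$ imply

$$
\sum_w|f_{xyw}(s)|\le\gamma_1,\qquad \sum_{x,y}|h_{xy}(s)f_{xyw}(s)|\le\tau\gamma_1.
$$

Let $0<m\le m_1$ and put $\xi=\gamma_1m^2$, so that $\xi\le1/2$. Then

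$$
\sum_{|p|>1}|F_{\ell p}(s)|\,m^{|p|}\le\tau m\big[(1+\xi)e^\xi-1\big]\le4\tau\gamma_1m^3\le\frac{m}{m_1^2}. \tag{B2}
$$

**Random expansion.** We represent the solution of Eq. (B1) by a branching process, following the idea of McKean [27]. Put

$$
m(s)=m_0\,e^{(\tau+1)(s+1/2)},
$$

so that $m(1/2)=m_1$. A letter $\ell$ at time $s$ is expanded as follows.

1. Move backwards to a time $s'$ by an exponential waiting time of rate $\tau+1$. If $s'<-1/2$, return $\ell$.
2. Otherwise select a word $p$ with probability
$$
\frac{|F_{\ell p}(s')|\,m(s')^{|p|}}{(\tau+1)\,m(s')}.
$$
These probabilities sum to at most one by Eq. (B2). If no word is selected, set $\sigma=0$.
3. Record the phase of $F_{\ell p}(s')$. Expand the letters of $p$ independently at time $s'$, and concatenate the results in order.

Unless it has been set to zero, $\sigma$ is the product of all recorded phases.

**Cost.** To select a word, first choose one of the $O(M)$ terms in the commutator according to its total weight. Then include each factor $n_v$ of its product independently, with probability $|f|m^2/(1+|f|m^2)$. This costs $O(M^2)$ operations.

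The mean length of the selected word is at most $3+2\xi\le4$. The expected number of selections during one unit of time is therefore at most $e^{3(\tau+1)}$. In particular, the process terminates almost surely and has the stated cost.

**Expectation.** Let $p$ now be the final word obtained from $\ell$ at time $s$, and put

$$
\tilde\ell(s)=m(s)\,\mathbb E\big[\sigma m_0^{-|p|}p\big].
$$

Every word has operator norm at most one, so $\|\tilde\ell(s)\|\le m_1$.

Condition on the first waiting time and the first selected word. Independence and the identity $m(s)e^{-(\tau+1)(s-s')}=m(s')$ show that the family $\tilde\ell(s)$ solves Eq. (B1). The right-hand side of that equation is polynomial, so bounded solutions are unique by Gronwall's inequality. Hence $\tilde\ell(1/2)=\alpha(\ell)$.

Let $\mathcal E$ be the event that a word of length greater than one is ever selected. The contribution of its complement solves Eq. (B1) with only the linear terms retained, and therefore equals $\alpha_0(\ell)$.

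Until $\mathcal E$ occurs, at most one letter is present. By Eq. (B2), it selects a longer word at rate at most $m_1^{-2}$, during a time interval of length one. Thus $\mathbb P(\mathcal E)\le m_1^{-2}$. ∎
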